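\documentclass[11pt]{amsart}

\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{cleveref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{\emph{\color{darkred}#1}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\lk}{\operatorname{lk}}
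\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Disjoint syzygies in the lcm-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Faridi asked whether a multidegree occurring in step \(a+b\) of the
  minimal resolution of a monomial ideal always splits into two lattice
  complements occurring in steps \(a\) and \(b\). This imposes a
  condition on a join and a condition on a meet. The join condition was
  obtained by Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker,
  and it implies the subadditivity of maximal shifts.

  We obtain the meet condition, for all finite lattices, all fields and
  all \(a,b\). More precisely, every minimal \(a\)-syzygy is disjoint
  from a \(b\)-syzygy which also satisfies the join condition, possibly
  with another \(a\)-syzygy. Moreover, it has a true complement which is
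  a \(j\)-syzygy for some \(b\le j<a+b\). The proof lifts Greene's
  factorization in the M\"obius algebra to resolutions. Faridi's question
  remains open in general. We answer it for two classes of ideals, one
  of which contains the facet ideals of simplicial forests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let \(I\) be a nonzero proper monomial ideal of \(S=\KK[x_1,\dots,x_n]\),
where \(\KK\) is a field. The \defn{lcm-lattice} \(L\) of \(I\) consists
of the least common multiples of the sets of minimal generators of \(I\),
ordered by divisibility. Its least element \(\zero\) is the monomial
\(1\). Gasharov, Peeva and Welker \cite{GPW} introduced this lattice and
proved that it determines the multigraded Betti numbers
\(\beta_{i,w}\) of \(S/I\). They vanish for \(w\notin L\), and
\begin{equation}\label{eq:betti}
  \beta_{i,w}=\dim_\KK \rH_{i-2}\big((\zero,w);\KK\big)
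  \qquad\text{for } w\in L,\ w\neq\zero,
\end{equation}
where the homology is that of the order complex of the open interval.
We also have \(\beta_{0,\zero}=1\) and \(\beta_{i,\zero}=0\) for \(i>0\).
These formulas make sense in any finite lattice, and we take them as a
definition there. We call \(w\) an \defn{\(i\)-syzygy} if
\(\beta_{i,w}\neq0\). In this article we study the meets of syzygies.

Their joins have received much attention, because of the
\defn{subadditivity problem}. Let \(t_i\) be the largest degree of an
\(i\)-syzygy. The problem asks whether \(t_{a+b}\le t_a+t_b\). The
analogous inequality can fail for homogeneous ideals; see
\cite{EHU,ACI}. For monomial ideals, Herzog and Srinivasan \cite{HS}
proved it when \(a=1\), and Faridi \cite{Far} proposed a
lattice-theoretic explanation of the general case. Say that \(y\) and
\(z\) are \defn{disjoint} if \(y\wedge z=\zero\). In an lcm-lattice, this
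means that \(\gcd(y,z)\notin I\). They are \defn{complements} in
\([\zero,m]\) if they are disjoint and \(y\vee z=m\). In the language of
lattices, her question is the following.

\begin{question}[\cite{Far}]\label{q:faridi}
  Let \(a,b\ge1\) and let \(m\) be an \((a+b)\)-syzygy. Are there an
  \(a\)-syzygy \(y\) and a \(b\)-syzygy \(z\) such that
  \[
    y\vee z=m \qquad\text{and}\qquad y\wedge z=\zero\,?
  \]
\end{question}

Faridi gave a positive answer for facet ideals of simplicial forests.
Faridi and Shahada \cite{FS} recast the question in terms of the homology
of simplicial complexes and treated further special cases. The strongest
general result is due to Adiprasito, Bj\"orner, Hakavuori, Margaritis and
Welker \cite{ABHMW}. Using a shuffle product on order complexes, they
proved that the join condition \(y\vee z=m\) can always be achieved, which
solves the subadditivity problem for monomial ideals. Their theorem says
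nothing about \(y\wedge z\). On the other hand, the complementation
formulas of Crapo \cite{Cra} and of Bj\"orner and Walker \cite{BW} show
that every element of \([\zero,m]\) has a complement, but they do not
prescribe its homological degree.

Our main result shows that the meet condition can always be achieved as
well. Moreover, one of the two elements can be chosen in advance. By a
\defn{minimal \(a\)-syzygy} we mean a minimal element of the set of
\(a\)-syzygies. There is one below every \((a+b)\)-syzygy.

\begin{theorem}[\Cref{thm:main}]\label{thm:intro-main}
  Let \(L\) be a finite lattice, let \(a,b\ge1\), and let \(m\) be an
  \((a+b)\)-syzygy. For every minimal \(a\)-syzygy \(y\le m\), there are
  elements \(y'\) and \(z\le z'\) of \([\zero,m]\) such that
  \begin{enumerate}
  \item \(z\) is a \(b\)-syzygy and \(y\wedge z=\zero\);
  \item \(y'\) is an \(a\)-syzygy and \(y'\vee z=m\);
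  \item \(z'\) is a complement of \(y\) in \([\zero,m]\), and it is a
    \(j\)-syzygy for some \(b\le j<a+b\).
  \end{enumerate}
\end{theorem}

If we forget \(y\) and \(z'\), we recover the theorem of \cite{ABHMW},
with a short proof that does not use shuffles. We stress that
\Cref{thm:intro-main} does not settle Question~\ref{q:faridi}, since
\(y'\) may differ from \(y\) and \(j\) may be larger than \(b\).
Example~\ref{ex:sharp} shows that neither defect can be avoided once
\(y\) is prescribed.

The proof rests on a resolution attached to an arbitrary element \(y\) of
the lattice. It is the tensor product of two pieces of the minimal
resolution: the piece lying below \(y\), and the piece disjoint from
\(y\). Counting its basis elements gives the following inequality.

\begin{theorem}[\Cref{thm:inequality}]\label{thm:intro-ineq}
  For all elements \(y,m\) of a finite lattice and all \(k\ge0\),
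  \[
    \beta_{k,m}\le\sum_{i+j=k}\ \sum_{\substack{u\le y,\ z\wedge y=\zero\\ u\vee z=m}}
    \beta_{i,u}\,\beta_{j,z}.
  \]
\end{theorem}

At the level of Euler characteristics, this is Greene's factorization in
the M\"obius algebra \cite{Gre}. Tensor products graded by least common
multiples were used by Herzog \cite{Her} to resolve sums of monomial
ideals, in connection with the inequalities of Kalai and Meshulam
\cite{KM}. The new point is that our second factor need not be a
resolution of any ideal.

By letting \(y\) run along a chain, we also obtain complements whose
homological degrees have the right sum.

\begin{theorem}[Corollary~\ref{cor:variables}]\label{thm:intro-window}
  Let \(I\) be a squarefree monomial ideal and let \(\delta\ge1\).
  Suppose that each variable is the last variable of at most \(\delta\)
  minimal generators. Let \(m\) be a \(k\)-syzygy. Then, among any
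  \(\delta\) consecutive integers in \(\{1,\dots,k-1\}\), there is an
  \(i\) such that some \(i\)-syzygy and some \((k-i)\)-syzygy are
  complements in \([\zero,m]\).
\end{theorem}

For \(\delta=1\) this answers Question~\ref{q:faridi}, and it extends
Faridi's theorem on simplicial forests. In Proposition~\ref{prop:CM}, we
also answer the question when the generators dividing some minimal
\(a\)-syzygy \(y\le m\) define a Cohen--Macaulay ring.
\Cref{tab:comparison} lists what is now known for arbitrary lattices.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{@{}lcccc@{}}
    \toprule
    & first degree & second degree & join is \(m\) & meet is \(\zero\)\\
    \midrule
    \cite{ABHMW} & \(a\) & \(b\) & yes & --\\
    \Cref{thm:intro-main}~(1) & \(a\) & \(b\) & -- & yes\\
    \Cref{thm:intro-main}~(3) & \(a\) & \(b\le j<a+b\) & yes & yes\\
    \midrule
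    Question~\ref{q:faridi} (open) & \(a\) & \(b\) & yes & yes\\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{Pairs of syzygies below an \((a+b)\)-syzygy \(m\).}
  \label{tab:comparison}
\end{table}

The plan of the article is the following. In \Cref{sec:resolutions}, we
define resolutions of a lattice and collect their basic properties. In
\Cref{sec:splitting}, we construct the resolution attached to an element
and prove \Cref{thm:intro-ineq}. In \Cref{sec:disjoint}, we prove
\Cref{thm:intro-main}, extend its first part to several syzygies, and
translate it to simplicial complexes. Finally, \Cref{sec:complements}
contains the results on complements in prescribed degrees.

\section{Resolutions of a lattice}\label{sec:resolutions}

From now on, \(L\) is a finite lattice with least element \(\zero\) and
greatest element \(\one\). Vector spaces, tensor products and homology
are taken over \(\KK\). The material in this section is standard for
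monomial ideals (see \cite{GPW,PV}), and we include short proofs that
apply to any lattice.

\subsection{Graded complexes}

An \defn{\(L\)-graded complex} is a finite-dimensional chain complex
\(G=\bigoplus_{i\ge0}G_i\), together with decompositions
\(G_i=\bigoplus_{w\in L}G_{i,w}\), such that
\(\partial G_{i,w}\subseteq\bigoplus_{v\le w}G_{i-1,v}\). For an order
ideal \(P\) of \(L\), we denote by \(G_P\) the subcomplex spanned by the
\(G_{i,w}\) with \(w\in P\). We write \(G_{\le w}\) and \(G_{<w}\) when
\(P\) is \([\zero,w]\) and \([\zero,w)\), respectively.

\begin{definition}
  An \(L\)-graded complex \(G\) is a \defn{resolution} of \(L\) if
  \begin{itemize}
  \item \(G_{\le\zero}\) is \(\KK\), placed in degree \(0\), and
  \item \(G_{\le w}\) is acyclic, that is, it has no homology in any
    degree, for every \(w\neq\zero\).
  \end{itemize}
  It is \defn{minimal} if \(\partial G_{\le w}\subseteq G_{<w}\) for all
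  \(w\). A \defn{morphism} of resolutions is a chain map
  \(\varphi\colon G\to G'\) which is the identity on \(G_{\le\zero}=\KK\)
  and satisfies \(\varphi(G_{\le w})\subseteq G'_{\le w}\) for all \(w\).
\end{definition}

\begin{proposition}[{\cite[Section~3]{ABHMW}}]\label{prop:minimal}
  Every finite lattice has a minimal resolution \(F\) with
  \(\dim F_{i,w}=\beta_{i,w}\) for all \(i\) and \(w\).
\end{proposition}

In the terminology of \cite{ABHMW}, this is a synor complex of
\(L\setminus\{\zero\}\), with its degrees shifted by one and its
augmentation placed at \(\zero\). If \(L\) is the lcm-lattice of \(I\),
such a complex is obtained by setting all variables equal to \(1\) in the
minimal free resolution of \(S/I\). Indeed, \(F_{\le w}\) is then the
component of multidegree \(w\) of that resolution.

We fix such a complex \(F\). For each \(m\in L\), the complex
\(F_{\le m}\) is a minimal resolution of the lattice \([\zero,m]\), and
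the Betti numbers of this lattice are those of \(L\).

\begin{lemma}\label{lem:comparison}
  Let \(G\) and \(G'\) be resolutions of \(L\), and let \(w\in L\). Then
  \begin{enumerate}
  \item there is a morphism \(G\to G'\);
  \item every morphism \(G\to G'\) induces an isomorphism
    \(H_*(G_{\le w}/G_{<w})\to H_*(G'_{\le w}/G'_{<w})\);
  \item \(\dim H_i(G_{\le w}/G_{<w})=\beta_{i,w}\) for all \(i\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), we define \(\varphi\) by induction on the homological degree.
  It is the identity on \(G_{0,\zero}\) and zero on the other spaces
  \(G_{0,v}\). Let \(e\) be a basis element of \(G_{i,v}\) with
  \(i\ge1\). Then \(v\neq\zero\), and \(\varphi(\partial e)\) is a cycle
  of the acyclic complex \(G'_{\le v}\). We choose
  \(\varphi(e)\in G'_{\le v}\) with
  \(\partial\varphi(e)=\varphi(\partial e)\).

  For (2), we show by induction on \(|P|\) that a morphism induces an
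  isomorphism \(H_*(G_P)\to H_*(G'_P)\) for every order ideal \(P\). This
  is clear if \(P\) is empty, and it holds by definition if \(P\) has a
  greatest element. Otherwise, let \(v\) be maximal in \(P\). The three
  order ideals \(P\setminus\{v\}\), \([\zero,v]\) and \([\zero,v)\) are
  smaller than \(P\), and we have an exact sequence
  \[
    0\to G_{<v}\to G_{P\setminus\{v\}}\oplus G_{\le v}\to G_P\to0,
  \]
  and similarly for \(G'\). The five lemma completes the induction. One
  more application of the five lemma, to the pair
  \(G_{<w}\subseteq G_{\le w}\), gives (2).

  For (3), apply (1) and (2) with \(G'=F\), and note that the
  differential of \(F_{\le w}/F_{<w}\) is zero.
\end{proof}

\subsection{Two vanishing properties}

For a nonempty order ideal \(P\), we define its \defn{projective
dimension} \(\pd(P)\) to be the largest \(i\) such that \(P\) contains an
\(i\)-syzygy. We write \(\pd(y)\) for \(\pd([\zero,y])\). In an
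lcm-lattice, \(\pd(L)\) is the projective dimension of \(S/I\).

\begin{lemma}\label{lem:descent}
  If \(w\) is an \(i\)-syzygy and \(0\le a<i\), then there is an
  \(a\)-syzygy strictly below \(w\). In particular, a minimal
  \(a\)-syzygy \(y\) satisfies \(\pd(y)=a\).
\end{lemma}
\begin{proof}
  It is enough to treat the case \(a=i-1\). Let \(e\) be a nonzero element
  of \(F_{i,w}\). By minimality of \(F\), it is not a boundary in
  \(F_{\le w}\). Since \(w\neq\zero\), this complex is acyclic, so
  \(\partial e\neq0\). As \(\partial e\in F_{<w}\), there is an
  \((i-1)\)-syzygy strictly below \(w\).
\end{proof}

For \(z\in L\), we consider the order ideal
\[
  E(z)=\{u\in L\mid u\vee z\neq\one\}.
\]
It is empty when \(z=\one\).

\begin{lemma}\label{lem:acyclic}
  If \(z\neq\zero\), then the complex \(F/F_{E(z)}\) is acyclic.
\end{lemma}
\begin{proof}
  For \(W\subseteq[z,\one]\), let \(\langle W\rangle\) be the order ideal
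  generated by \(W\). We claim that \(F_{\langle W\rangle}\) is acyclic,
  and we argue by induction on \(|W|\). There is nothing to prove if
  \(W\) is empty. Otherwise, write \(W=W'\sqcup\{w\}\). Then
  \[
    \langle W\rangle=\langle W'\rangle\cup[\zero,w]
    \quad\text{and}\quad
    \langle W'\rangle\cap[\zero,w]=\langle\{w\wedge w'\mid w'\in W'\}\rangle.
  \]
  The elements \(w\wedge w'\) lie in \([z,\one]\), and \(w\neq\zero\). The
  claim now follows from the induction hypothesis and the Mayer--Vietoris
  sequence. Since \(E(z)=\langle[z,\one)\rangle\) and
  \(L=\langle\{\one\}\rangle\), both \(F_{E(z)}\) and \(F\) are acyclic,
  and so is their quotient.
\end{proof}

\section{Splitting along an element}\label{sec:splitting}

Let \(P\) and \(Q\) be nonempty order ideals. We make the tensor product
\(F_P\otimes F_Q\) into an \(L\)-graded complex by placing
\(F_{i,u}\otimes F_{j,z}\) at the element \(u\vee z\). We say that this
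summand has \defn{bidegree} \((i,j)\) and \defn{first degree} \(i\). On
it, the differential is
\(d=\partial\otimes1+(-1)^i\,1\otimes\partial\). Since \(u\vee z\le w\)
if and only if \(u\le w\) and \(z\le w\), we have
\begin{equation}\label{eq:tensor}
  (F_P\otimes F_Q)_{\le w}=F_{P\cap[\zero,w]}\otimes F_{Q\cap[\zero,w]}.
\end{equation}

\begin{definition}
  For \(y\in L\), let \(D(y)=\{z\in L\mid z\wedge y=\zero\}\) be the order
  ideal of elements disjoint from \(y\). The \defn{splitting} of \(F\)
  along \(y\) is the subcomplex
  \[
    G^y=F_{\le y}\otimes F_{D(y)}
  \]
  of the complex \(T=F\otimes F\).
\end{definition}

The complex \(F_{D(y)}\) may have homology in many degrees. The next
proposition shows that the first factor kills it wherever it occurs.

\begin{proposition}\label{prop:splitting}
  The complexes \(T\) and \(G^y\) are resolutions of \(L\), and the
  inclusion \(G^y\to T\) is a morphism.
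\end{proposition}
\begin{proof}
  By \eqref{eq:tensor}, we have \(T_{\le w}=F_{\le w}\otimes F_{\le w}\),
  so \(T\) is a resolution by the K\"unneth formula. Similarly,
  \[
    G^y_{\le w}=F_{\le y\wedge w}\otimes F_{D(y)\cap[\zero,w]}.
  \]
  There are two cases. If \(y\wedge w\neq\zero\), then the first factor is
  acyclic, and so is the tensor product. If \(y\wedge w=\zero\), then the
  first factor is \(\KK\) and \([\zero,w]\subseteq D(y)\), so that
  \(G^y_{\le w}=F_{\le w}\). This complex is \(\KK\) for \(w=\zero\), and
  it is acyclic otherwise. The last assertion is clear.
\end{proof}

\begin{theorem}\label{thm:inequality}
  For all \(y,m\in L\) and all \(k\ge0\), we have
  \[
    \beta_{k,m}\le\sum_{i+j=k}\ \sum_{\substack{u\le y,\ z\in D(y)\\ u\vee z=m}}
    \beta_{i,u}\,\beta_{j,z}.
  \]
\end{theorem}
\begin{proof}
  The right-hand side is the dimension of \(G^y_{\le m}/G^y_{<m}\) in
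  degree \(k\). By Proposition~\ref{prop:splitting} and
  Lemma~\ref{lem:comparison}~(3), the left-hand side is the dimension of
  the homology of this complex in the same degree.
\end{proof}

\begin{remark}
  The alternating sum \(\sum_i(-1)^i\beta_{i,w}\) is the value
  \(\mu(\zero,w)\) of the M\"obius function. Hence the Euler characteristic
  of \(G^y_{\le m}/G^y_{<m}\) gives
  \(\mu(\zero,m)=\sum\mu(\zero,u)\mu(\zero,z)\), where the sum runs over
  the pairs \((u,z)\) of \Cref{thm:inequality}. This is the identity of
  Greene \cite{Gre} mentioned in the introduction.
\end{remark}

\begin{corollary}\label{cor:pd}
  For every nonempty order ideal \(P\) and every \(y\in L\), we have
  \[
    \pd(P)\le\pd(y)+\pd\big(P\cap D(y)\big).
  \]
\end{corollary}
\begin{proof}
  Let \(k=\pd(P)\) and let \(m\in P\) be a \(k\)-syzygy. By
  \Cref{thm:inequality}, there are an \(i\)-syzygy \(u\le y\) and a
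  \(j\)-syzygy \(z\in D(y)\) with \(i+j=k\) and \(u\vee z=m\). Since
  \(z\le m\), we have \(z\in P\).
\end{proof}

\section{Disjoint syzygies}\label{sec:disjoint}

\subsection{Moving a cycle to a given bidegree}

For an \(L\)-graded complex \(G\), we set \(\overline{G}=G/G_{<\one}\).
Thus \(\overline{T}\) is the direct sum of the spaces
\(F_{i,u}\otimes F_{j,z}\) with \(u\vee z=\one\). If we group these spaces
according to \(z\), we obtain
\begin{equation}\label{eq:columns}
  \overline{T}=\bigoplus_{j\ge0}\ \bigoplus_{z\in L}\ \big(F/F_{E(z)}\big)\otimes F_{j,z},
\end{equation}
and the map \(\partial\otimes1\) preserves each summand. For order ideals
\(Q\) and \(Z\), we view \(\overline{F_Q\otimes F_Z}\) as a subcomplex of
\(\overline{T}\).

\begin{lemma}\label{lem:raising}
  Let \(a,b\ge1\), and let \(Q\) and \(Z\) be nonempty order ideals such
  that
  \begin{equation}\label{eq:hypothesis}
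    H_i\big(F_Q/F_{Q\cap E(z)}\big)=0
    \qquad\text{for all } i<a \text{ and all } z\in Z\setminus\{\zero\}.
  \end{equation}
  Let \(c\) be a cycle of degree \(a+b\) in \(\overline{F_Q\otimes F_Z}\)
  whose components have first degree at most \(a\). Then \(c\) is
  homologous in \(\overline{F_Q\otimes F_Z}\) to a cycle of bidegree
  \((a,b)\).
\end{lemma}
\begin{proof}
  Let \(k=a+b\). Suppose that the first degrees of the components of \(c\)
  lie between \(i\) and \(a\), for some \(0\le i<a\). It is enough to find
  a homologous cycle whose first degrees lie between \(i+1\) and \(a\).

  Let \(c_i\) be the component of \(c\) of bidegree \((i,k-i)\). Since
  \(c\) has no component of first degree \(i-1\), the component of \(dc\)
  of bidegree \((i-1,k-i)\) is \((\partial\otimes1)c_i\). Therefore
  \((\partial\otimes1)c_i=0\).

  Choose a basis of each space \(F_{k-i,z}\) with \(z\in Z\), and write
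  \(c_i=\sum_f c_f\otimes f\), where \(f\) runs over these bases. Let
  \(f\in F_{k-i,z}\). By \eqref{eq:columns}, the element \(c_f\) is a cycle
  of degree \(i\) in \(F_Q/F_{Q\cap E(z)}\). Since \(k-i>0\), we have
  \(z\neq\zero\). By \eqref{eq:hypothesis}, there is an element \(h_f\) of
  the same complex with \(\partial h_f=c_f\). Let
  \(h=\sum_f h_f\otimes f\). Then \(h\in\overline{F_Q\otimes F_Z}\), and
  \[
    dh=c_i+(-1)^{i+1}\sum_f h_f\otimes\partial f.
  \]
  The last sum has first degree \(i+1\le a\). Hence \(c-dh\) is the
  required cycle.
\end{proof}

\subsection{Two syzygies}

By Lemma~\ref{lem:descent}, the following statement applies to every
minimal \(a\)-syzygy \(y\le m\), and such an element exists.

\begin{theorem}\label{thm:main}
  Let \(a,b\ge1\) and let \(m\) be an \((a+b)\)-syzygy of \(L\). Let
  \(\zero<y\le m\) be such that \(\pd(y)\le a\). Then there are elements
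  \(y'\) and \(z\le z'\) of \([\zero,m]\) such that
  \begin{enumerate}
  \item \(z\) is a \(b\)-syzygy and \(y\wedge z=\zero\);
  \item \(y'\) is an \(a\)-syzygy and \(y'\vee z=m\);
  \item \(z'\) is a complement of \(y\) in \([\zero,m]\), and it is a
    \(j\)-syzygy for some \(b\le j<a+b\).
  \end{enumerate}
\end{theorem}
\begin{proof}
  After replacing \(L\) by \([\zero,m]\), we may assume that \(m=\one\).
  Let \(k=a+b\). By Proposition~\ref{prop:splitting} and
  Lemma~\ref{lem:comparison}, the inclusion of \(G^y\) into \(T\) induces
  an isomorphism \(H_k(\overline{G^y})\to H_k(\overline{T})\), and these
  spaces have dimension \(\beta_{k,\one}\neq0\). Hence there is a cycle
  \(c\) of degree \(k\) in \(\overline{G^y}\) which is not a boundary in
  \(\overline{T}\).

  Suppose that \(c\) has a nonzero component in
  \(F_{i,u}\otimes F_{j,z'}\). Then \(u\le y\), \(z'\wedge y=\zero\) and
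  \(u\vee z'=\one\). It follows that \(z'\) is a complement of \(y\). Since
  \(\pd(y)\le a\), we have \(i\le a\). We also have \(i\ge1\). Indeed, if
  \(i=0\), then \(u=\zero\) and \(z'=\one\), which is impossible because
  \(y\neq\zero\). Since \(j=k-i\), the element \(z'\) satisfies (3).

  Let \(Z\) be the order ideal generated by all the elements \(z'\) that
  arise in this way. Then \(c\) lies in \(\overline{F\otimes F_Z}\), and
  its components have first degree at most \(a\). By
  Lemma~\ref{lem:acyclic}, condition \eqref{eq:hypothesis} holds for
  \(Q=L\). By Lemma~\ref{lem:raising}, the cycle \(c\) is homologous to a
  cycle \(c'\in\overline{F\otimes F_Z}\) of bidegree \((a,b)\).

  Since \(c\) is not a boundary in \(\overline{T}\), we have \(c'\neq0\).
  So \(c'\) has a nonzero component in some \(F_{a,y'}\otimes F_{b,z}\)
  with \(y'\vee z=\one\) and \(z\in Z\). By the definition of \(Z\), we
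  have \(z\le z'\) for some \(z'\) satisfying (3). In particular,
  \(y\wedge z=\zero\), which completes the proof.
\end{proof}

In an lcm-lattice, the equality \(y'\vee z=m\) gives
\(\deg m\le\deg y'+\deg z\), and we recover the inequality
\(t_{a+b}\le t_a+t_b\) of \cite{ABHMW}. The next example shows that we
cannot ask for \(y'=y\), or for \(j=b\).

\begin{example}\label{ex:sharp}
  Let \(I=(x_1x_2,\ x_1x_3,\ x_2x_3x_4,\ x_2x_3x_5)\). Its lcm-lattice is
  shown in \Cref{fig:example}, where a monomial is recorded by the indices
  of its variables. The \(2\)-syzygies are \(123\), \(1234\), \(1235\) and
  \(2345\), and the only \(3\)-syzygy is \(m=12345\). Take \(a=2\), \(b=1\)
  and the minimal \(2\)-syzygy \(y=123\). Its only complement is
  \(z'=2345\), which is not a \(1\)-syzygy. \Cref{thm:main} holds with
  \(z=234\) and \(y'=1235\). Here \(y'\) and \(z\) happen to be
  complements, so this is not a counterexample to
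  Question~\ref{q:faridi}.
\end{example}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=1cm,y=1cm,every node/.style={font=\small}]
    \node (o) at (0,0) {\(\zero\)};
    \node (a1) at (-3,1) {\(12\)};
    \node (a2) at (-1.4,1) {\(13\)};
    \node (a3) at (1,1) {\(z=234\)};
    \node (a4) at (3,1) {\(235\)};
    \node[draw,rounded corners] (y) at (-2.2,2) {\(y=123\)};
    \node (c1) at (-2.2,3.2) {\(1234\)};
    \node (c2) at (0.3,3.2) {\(y'=1235\)};
    \node (c3) at (2.8,3.2) {\(z'=2345\)};
    \node (m) at (0.3,4.3) {\(m=12345\)};
    \draw (o)--(a1) (o)--(a2) (o)--(a3) (o)--(a4);
    \draw (a1)--(y) (a2)--(y) (y)--(c1) (y)--(c2);
    \draw (a3)--(c1) (a3)--(c3) (a4)--(c2) (a4)--(c3);
    \draw (c1)--(m) (c2)--(m) (c3)--(m);
  \end{tikzpicture}
  \caption{The lcm-lattice of Example~\ref{ex:sharp}.}
  \label{fig:example}
\end{figure}

\subsection{Several syzygies}

Since Corollary~\ref{cor:pd} holds for every order ideal, it can be
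iterated.

\begin{theorem}\label{thm:several}
  Let \(a_1,\dots,a_r\) be positive integers with
  \(a_1+\dots+a_r\le\pd(L)\). Then there are pairwise disjoint elements
  \(y_1,\dots,y_r\) such that \(y_p\) is an \(a_p\)-syzygy for each \(p\).
\end{theorem}
\begin{proof}
  We construct the elements one at a time, so that the order ideal
  \(P_p=D(y_1)\cap\dots\cap D(y_p)\) satisfies
  \(\pd(P_p)\ge a_{p+1}+\dots+a_r\). We start with \(P_0=L\). Suppose that
  \(P_{p-1}\) has been constructed. By Lemma~\ref{lem:descent}, it
  contains a minimal \(a_p\)-syzygy \(y_p\), and \(\pd(y_p)=a_p\). By
  Corollary~\ref{cor:pd}, we have \(\pd(P_p)\ge\pd(P_{p-1})-a_p\), as
  required.
\end{proof}

\begin{corollary}
  Let \(a,g\ge1\), and let \(I\) be a monomial ideal with \(q\) minimal
  generators. If every \(a\)-syzygy is divisible by at least \(g\) of them,
  then the projective dimension of \(S/I\) is less than
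  \(a(\lfloor q/g\rfloor+1)\).
\end{corollary}
\begin{proof}
  Otherwise, \Cref{thm:several} gives \(\lfloor q/g\rfloor+1\) pairwise
  disjoint \(a\)-syzygies. No generator divides two of them, so there are
  more than \(q\) generators.
\end{proof}

\subsection{Simplicial complexes}

We now restate \Cref{thm:main} in terms of links, as in \cite{FS}.

\begin{corollary}
  Let \(a,b\ge1\), and let \(\Delta\) be a finite simplicial complex with
  \(\rH_{a+b-2}(\Delta)\neq0\). Then there is a face \(\sigma\) with
  \(\rH_{a-2}(\lk\sigma)\neq0\). For every inclusion-maximal such face
  \(\sigma\), there are faces \(\tau\) and \(\sigma'\) such that
  \[
    \rH_{b-2}(\lk\tau)\neq0,\qquad \rH_{a-2}(\lk\sigma')\neq0,\qquad
    \sigma\cup\tau\notin\Delta,\qquad \sigma'\cap\tau=\emptyset.
  \]
\end{corollary}
\begin{proof}
  For a set \(\rho\) of vertices, let \(w_\rho\) be the product of the
  variables indexed by the vertices outside \(\rho\). Let \(I\) be the
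  ideal generated by the monomials \(w_\rho\) with \(\rho\in\Delta\). The
  dual form of Hochster's formula \cite[Corollary~1.40]{MS} states that
  \(\beta_{i,w_\rho}=\dim\rH_{i-2}(\lk\rho)\) for \(\rho\in\Delta\) and
  \(i\ge1\). Every element of the lcm-lattice other than \(\zero\) has the
  form \(w_\rho\) with \(\rho\in\Delta\). Moreover, the least common
  multiple of \(w_\sigma\) and \(w_\tau\) is \(w_{\sigma\cap\tau}\), and
  their greatest common divisor \(w_{\sigma\cup\tau}\) lies in \(I\) if and
  only if \(\sigma\cup\tau\in\Delta\). We conclude by applying
  Lemma~\ref{lem:descent} and \Cref{thm:main} with \(m=w_\emptyset\) and
  \(y=w_\sigma\).
\end{proof}

\section{Complements in prescribed degrees}\label{sec:complements}

In this section we give two situations in which the splittings produce
complements whose homological degrees add up to the degree of \(m\).

\subsection{Cohen--Macaulay restrictions}

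In the proof of \Cref{thm:main}, the first factor leaves the interval
\([\zero,y]\) only when Lemma~\ref{lem:raising} is applied. The next
hypothesis allows it to stay there.

\begin{proposition}\label{prop:CM}
  Let \(L\) be the lcm-lattice of a monomial ideal \(I\). Let \(a,b\ge1\),
  let \(m\) be an \((a+b)\)-syzygy, and let \(y\le m\) be a minimal
  \(a\)-syzygy. Let \(J\) be the ideal generated by the minimal generators
  of \(I\) that divide \(y\). If \(S/J\) is Cohen--Macaulay, then \(y\) has
  a complement in \([\zero,m]\) which is a \(b\)-syzygy.
\end{proposition}
\begin{proof}
  After discarding the generators that do not divide \(m\), we may assume
  that \(m=\one\). We take for \(F\) the complex obtained from the minimal
  free resolution of \(S/I\). The basis elements whose multidegrees divide
  \(y\) span the minimal free resolution \(\mathbf{F}\) of \(S/J\); see
  \cite{GPW}. It has length \(\pd(y)=a\). Since \(S/J\) is
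  Cohen--Macaulay, we have \(\Ext^i_S(S/J,S)=0\) for \(i<a\).

  Write \(m=\prod_p x_p^{m_p}\), and let \(z=\prod_p x_p^{z_p}\) be an
  element of \(L\). Let \(v\) be the product of the \(x_p^{m_p}\) over all
  \(p\) with \(z_p<m_p\). For \(u\in L\), we have \(u\vee z=m\) if and only
  if \(v\) divides \(u\). On the other hand, a basis element of
  \(\mathbf{F}\) of multidegree \(u\) contributes to the component of
  multidegree \(v^{-1}\) of \(\Hom_S(\mathbf{F},S)\) if and only if \(v\)
  divides \(u\), and it then contributes one dimension. This component is
  therefore the dual of the complex \(F_Q/F_{Q\cap E(z)}\), where
  \(Q=[\zero,y]\). Hence \eqref{eq:hypothesis} holds for this \(Q\).

  We now repeat the proof of \Cref{thm:main} with \(Q=[\zero,y]\) in place
  of \(Q=L\). This is possible since the cycle \(c\) lies in
  \(\overline{F_Q\otimes F_Z}\). We obtain an \(a\)-syzygy \(y'\le y\) and
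  a \(b\)-syzygy \(z\) with \(y\wedge z=\zero\) and \(y'\vee z=m\). Thus
  \(z\) is a complement of \(y\).
\end{proof}

\subsection{Splitting along a chain}

In the splitting \(G^{\zero}\), all the homological degree is carried by
the second factor. In \(G^{\one}\), it is carried by the first. We now
bound how fast it can move from one factor to the other. For
\(y\le y'\), we define the \defn{jump} from \(y\) to \(y'\) by
\[
  \delta(y,y')=\pd\big(D(y)\cap[\zero,y']\big).
\]

\begin{lemma}\label{lem:jump}
  For \(y\le y'\), there is a morphism \(\psi\colon G^y\to G^{y'}\) which
  sends an element of first degree \(i\) to a sum of elements of first
  degree at most \(i+\delta(y,y')\).
\end{lemma}
\begin{proof}
  By Proposition~\ref{prop:splitting} and Lemma~\ref{lem:comparison}~(1),
  there are morphisms \(\varphi\colon F\to G^{y'}\) and
  \(\pi\colon T\to F\). Note that \(\pi\) sends
  \(F_{\le y}\otimes F_{\le y'}\subseteq T_{\le y'}\) into \(F_{\le y'}\).
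  We define \(\psi\) as the composition
  \[
    F_{\le y}\otimes F_{D(y)}
    \xrightarrow{\ 1\otimes\varphi\ }
    F_{\le y}\otimes F_{\le y'}\otimes F_{D(y')}
    \xrightarrow{\ \pi\otimes1\ }
    F_{\le y'}\otimes F_{D(y')}.
  \]
  It is a chain map, and it is the identity at \(\zero\). If both factors
  of a tensor lie below \(w\), then so do all the factors of its images
  under the two maps. Hence \(\psi\) is a morphism.

  Let \(f\in F_{j,z}\) with \(z\in D(y)\). Then \(\varphi(f)\) lies in
  \(G^{y'}_{\le z}\), whose first factor is \(F_{\le y'\wedge z}\). Since
  \(y'\wedge z\) belongs to \(D(y)\cap[\zero,y']\), this factor vanishes in
  degrees larger than \(\delta(y,y')\). As \(\pi\) preserves the total
  degree, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:window}
  Let \(\delta\ge1\), and let \(\zero=y_0\le y_1\le\dots\le y_r=\one\) be a
  chain such that \(\delta(y_{p-1},y_p)\le\delta\) for all \(p\). Suppose
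  that \(\one\) is a \(k\)-syzygy, and let \(1\le a\le k-\delta\). Then,
  for some \(i\) with \(a\le i<a+\delta\), there are an \(i\)-syzygy and a
  \((k-i)\)-syzygy which are complements in \(L\).
\end{theorem}
\begin{proof}
  Suppose that there is no such \(i\). For any \(y\), the complex
  \(\overline{G^y}\) is a sum of spaces \(F_{i,u}\otimes F_{j,z}\) in which
  \(u\) and \(z\) are complements. Hence, in degree \(k\), it has no
  nonzero component of first degree \(a,a+1,\dots,a+\delta-1\).

  Let \(c_0\) be a cycle of degree \(k\) in \(\overline{G^{y_0}}\) which is
  not a boundary. For \(p\ge1\), let \(c_p\in\overline{G^{y_p}}\) be the
  image of \(c_{p-1}\) under the morphism of Lemma~\ref{lem:jump}. By
  Lemma~\ref{lem:comparison}~(2), none of these cycles is a boundary.

  We claim that all the components of \(c_p\) have first degree less than
  \(a\). This holds for \(p=0\), where the first degree is \(0\). If it
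  holds for \(c_{p-1}\), then the components of \(c_p\) have first degree
  less than \(a+\delta\) by Lemma~\ref{lem:jump}, and therefore less than
  \(a\) by the first paragraph. This proves the claim.

  Finally, \(D(\one)=\{\zero\}\), so an element of degree \(k\) of
  \(\overline{G^{y_r}}\) has first degree \(k>a\). Hence \(c_r=0\), which
  is a contradiction.
\end{proof}

The \defn{last variable} of a monomial is the variable of largest index
dividing it. Of course, the variables may be renumbered before the next
result is applied.

\begin{corollary}\label{cor:variables}
  Let \(I\) be a squarefree monomial ideal in which each variable is the
  last variable of at most \(\delta\) minimal generators. Let \(m\) be a
  \(k\)-syzygy and let \(1\le a\le k-\delta\). Then, for some \(i\) with
  \(a\le i<a+\delta\), there are an \(i\)-syzygy and a \((k-i)\)-syzygy
  which are complements in \([\zero,m]\). In particular,
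  Question~\ref{q:faridi} has a positive answer when \(\delta=1\).
\end{corollary}
\begin{proof}
  The hypothesis is preserved when we discard the generators that do not
  divide \(m\), so we may assume that \(m=\one\). For \(0\le p\le n\), let
  \(y_p\) be the least common multiple of the generators involving only
  \(x_1,\dots,x_p\). Then \(y_0=\zero\) and \(y_n=\one\).

  Let \(w\in D(y_{p-1})\cap[\zero,y_p]\). A generator dividing \(w\)
  divides \(y_p\) and does not divide \(y_{p-1}\), so its last variable is
  \(x_p\). Thus \(w\) is divisible by at most \(\delta\) generators, and
  the Taylor resolution shows that \(\beta_{i,w}=0\) for \(i>\delta\).
  Hence \(\delta(y_{p-1},y_p)\le\delta\), and \Cref{thm:window} applies.
\end{proof}

\begin{remark}
  In a simplicial forest, every nonempty set of facets contains a facet
  with a vertex lying in no other facet of the set. Take such a facet for
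  the whole forest, give the largest unused index to its free vertex,
  remove the facet, and repeat. Then give the remaining indices to the
  other vertices. With this numbering, distinct generators of the facet
  ideal have distinct last variables. Hence the case \(\delta=1\) of
  Corollary~\ref{cor:variables} contains Faridi's theorem \cite{Far}.
\end{remark}

\end{document}
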